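\documentclass[11pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}

\title[The Chromatic Number of Cover Graphs]{Semi-Transitive Orientations and the Chromatic Number of Cover Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A graph is a \emph{cover graph} if it is the undirected Hasse diagram of a partial order. Such graphs are triangle-free, and it is an open problem how large their chromatic number can be.

In this paper we construct cover graphs on $n$ vertices with chromatic number $\Omega(n^{1/3}/\log n)$, improving the bound $\Omega(n^{1/4})$ of Suk and Tomon. We start from a semi-transitive orientation with many large cliques and then break the cliques at random. It follows that there are $n$ curves in the plane among which at most $n^{2/5+o(1)}$ are pairwise intersecting or pairwise disjoint.

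We also consider cover graphs of girth at least $k$. For every $k\ge 6$ we obtain chromatic number $n^{1/(k-2)-o(1)}$. This doubles the previous exponent and matches the classical probabilistic bound for arbitrary graphs of that girth.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{cover graph} of a finite partial order $(V,<)$ has vertex set $V$, and $x<y$ are adjacent in it if no $z$ satisfies $x<z<y$. For example, all bipartite graphs and all cycles of length at least four are cover graphs, while the triangle is not.

We study how large the chromatic number of a cover graph on $n$ vertices can be. The question belongs to three larger classes of graphs at once.\\

\begin{itemize}
\item[] {\bf Triangle-free graphs.} The largest chromatic number of a triangle-free graph on $n$ vertices has order $\sqrt{n/\log n}$ \cite{AKS,Kim}. No upper bound of smaller order is known for cover graphs. The usual random constructions are not available for them, because a Hasse diagram has to avoid certain oriented cycles of every length.\\

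\item[] {\bf Word-representable graphs.} Halld\'orsson, Kitaev and Pyatkin \cite{HKP} proved that the graphs describing alternation of letters in a word are those that have a \emph{semi-transitive orientation}. By an observation of Limouzy recorded in \cite{HKP}, the triangle-free ones among them are the cover graphs.\\

\item[] {\bf Disjointness graphs of curves.} Here the vertices are curves in the plane, and two curves are adjacent if they have no common point. Every cover graph arises in this way \cite{MP,Sinden}.\\
\end{itemize}

All known examples had chromatic number $O(\log n)$ until Suk and Tomon \cite{ST} reached $\Omega(n^{1/4})$ using point--line incidences. For girth at least $k\ge5$ they obtained $n^{1/(2k-4)-o(1)}$. To our knowledge, neither bound has been improved since.\\

\noindent {\bf Our results.}
Our main result, Theorem~\ref{thm:main}, gives cover graphs on $n$ vertices with independence number $O(n^{2/3}\log n)$, and so with chromatic number $\Omega(n^{1/3}/\log n)$.

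The proof rests on the central notion of \cite{HKP}. In a Hasse diagram, the ends of an arc are never joined by a longer directed path. A semi-transitive orientation allows such paths, but only inside cliques. This is a useful relaxation: large cliques force a large chromatic number, and the unwanted paths can be destroyed in each clique separately. Lemma~\ref{lem:main} does this while keeping independent sets small, provided that each vertex lies in logarithmically many cliques.

Our second result, Theorem~\ref{thm:girth}, gives cover graphs of girth at least $k$ and chromatic number $\Omega(n^{1/(k-2)}/\log n)$ for every fixed $k\ge7$. For $k=6$ we lose one more factor of $\log n$. The bound has the same order as the one that Spencer \cite{Spencer}, refining Erd\H os \cite{Erdos}, proved for arbitrary graphs of girth at least $k$. We know of no larger exponent even without the requirement of being a cover graph.

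These results do not determine the maximum chromatic number of a cover graph. In particular, the conjecture of Suk and Tomon \cite{ST} that it is at most $n^{1/2-\epsilon}$ for some $\epsilon>0$ remains open. We show that $\epsilon$ cannot exceed $1/6$.\\

\noindent {\bf A motivating application.}
Among any $n$ curves in the plane there are $n^{c}$ that are pairwise intersecting or pairwise disjoint, where $c>0$ is an absolute constant \cite{TomonEH}. How large can $c$ be? The best construction we are aware of is due to Kyn\v cl \cite{Kyncl}. It uses segments and shows that $c\le\log 8/\log 169\approx0.405$. The cover graphs of \cite{ST} give only $c\le 3/7$. Ours give $c\le 2/5$ for curves; see Corollary~\ref{cor:ramsey}.\\

\noindent {\bf Related work.}
The shift graphs of Erd\H os and Hajnal \cite{EH} are cover graphs of logarithmic chromatic number. Bollob\'as \cite{Bollobas} showed that cover graphs can have large girth and large chromatic number together, and Pach and Tomon \cite{PT} obtained $\Omega(\log n)$ for every fixed girth. Brightwell and Ne\v set\v ril \cite{BN} found cover graphs with independence number $o(n)$. Recently, Tomon \cite{TomonBox} obtained chromatic number $\exp(\Omega(\sqrt{\log n}))$ for posets of dimension two. See also \cite{TomonGeo} for geometric triangle-free graphs of large chromatic number.

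Several of our tools come from elsewhere. Layered graphs whose directions are in convex position were used by Hesse \cite{Hesse} and by Coppersmith and Elkin \cite{CE} to make paths unique. The digraph of Lemma~\ref{lem:parabola} is of this type, and its cliques form a bridge-free path system in the sense of \cite{BHT}. Replacing edge-disjoint cliques by random partite graphs is a known device of Ramsey theory \cite{DR,Conlon,MV}, where it is used to exclude one fixed subgraph. Here, combined with semi-transitivity, it excludes infinitely many at once. In Section~\ref{sec:girth} we use a Fourier form of Hoffman's bound, in the spirit of \cite{BDOV}, and the deletion method of Krivelevich \cite{Kriv}, which relies on an inequality of Erd\H os and Tetali \cite{ET}. Colorings of other graphs defined by the geometry of spacetime were studied by Davies \cite{Davies}.\\

\noindent {\bf Organization of the paper.}
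Section~\ref{sec:def} fixes the terminology and states the facts that we quote. In Section~\ref{sec:main} we pass from semi-transitive orientations to cover graphs and prove the main result. Section~\ref{sec:girth} deals with large girth, and Section~\ref{sec:cor} with the consequences for curves and words. Section~\ref{sec:open} lists two open problems.

\section{Definitions and Properties}\label{sec:def}

We write $\alpha(G)$, $\omega(G)$ and $\chi(G)$ for the independence, clique and chromatic numbers of a graph $G$. If $G$ has $n$ vertices, then $\chi(G)\ge n/\alpha(G)$. Logarithms are natural unless a base is shown.

A \emph{bypass} of an arc $u\rightarrow v$ in a digraph is a directed path from $u$ to $v$ with at least two arcs.

\begin{observation}\label{obs:cover}
A graph is a cover graph if and only if it has an acyclic orientation in which no arc has a bypass.
\end{observation}

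Indeed, a cover graph oriented upwards has this property. Conversely, given such an orientation, reachability is a partial order whose covering pairs are exactly the arcs. It follows that cover graphs are triangle-free and that every subgraph of a cover graph is a cover graph.

In these terms the definition of \cite{HKP} reads as follows.

\begin{definition}
An acyclic orientation is \emph{semi-transitive} if the vertices of every bypass form a clique.
\end{definition}

A graph is \emph{word-representable} if there is a word containing each of its vertices as a letter, such that two letters alternate exactly when they are adjacent. A \emph{curve} is a continuous image of $[0,1]$ in the plane. The following facts are used only in Section~\ref{sec:cor}.

\begin{itemize}
\item[(F1)] A graph is word-representable if and only if it has a semi-transitive orientation \cite{HKP}. In particular, cover graphs are word-representable.
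\item[(F2)] In a word-representable graph, the neighborhood of each vertex induces a comparability graph \cite{KP}.
\item[(F3)] Every cover graph is the disjointness graph of a family of curves \cite{MP,Sinden}; see \cite[Theorem~1]{PT}.
\end{itemize}

\section{Obtaining Cover Graphs from Semi-Transitive Orientations}\label{sec:main}

Call a graph \emph{linear} if each of its edges lies in exactly one maximal clique. Let $G$ be a linear graph with a fixed semi-transitive orientation. A \emph{signing} $\sigma$ assigns a sign $\sigma(v,C)\in\{-,+\}$ to every pair consisting of a maximal clique $C$ and a vertex $v\in C$. The spanning subgraph $G_\sigma$ is defined by the following rule: an arc $u\rightarrow v$ of the maximal clique $C$ is kept if and only if $\sigma(u,C)=-$ and $\sigma(v,C)=+$.

\begin{lemma}\label{lem:sign}
For every signing $\sigma$, the graph $G_\sigma$ is a cover graph.
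\end{lemma}

\begin{proof}
The inherited orientation is acyclic. Suppose that $v_0\rightarrow v_1\rightarrow\cdots\rightarrow v_j$, where $j\ge2$, is a bypass in $G_\sigma$. It is also a bypass in $G$, so its vertices lie in a maximal clique $C$ of $G$. By linearity, $C$ is the only maximal clique containing $v_0v_1$, and the only one containing $v_1v_2$. The first of these arcs was kept, so $\sigma(v_1,C)=+$. The second was kept, so $\sigma(v_1,C)=-$. This is a contradiction, and Observation~\ref{obs:cover} applies.
\end{proof}

The next lemma shows that a suitable signing creates no large independent set.

\begin{lemma}\label{lem:main}
Let $G$ be a linear graph on $N\ge2$ vertices that has a semi-transitive orientation. Suppose that $G$ has $p$ maximal cliques and that every vertex lies in at least $m$ of them, where $m\ge4\log_2N$. Then some spanning subgraph of $G$ is a cover graph with independence number at most $4p/m$.
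\end{lemma}

\begin{proof}
Choose all signs independently and uniformly at random. Put $s=\lfloor 4p/m\rfloor+1$, and let $I$ be a set of $s$ vertices. For a maximal clique $C$ put $k_C=|I\cap C|$. Then $\sum_C k_C\ge ms$.

The orientation orders $I\cap C$ linearly. No arc inside $I\cap C$ is kept exactly when no minus precedes a plus in this order. There are $k_C+1$ such sign sequences, so this event has probability
\[ (k_C+1)\,2^{-k_C}\le 2^{1-k_C/2}. \]
The events for different cliques are independent. Hence $I$ is an independent set of $G_\sigma$ with probability at most $2^{p-ms/2}$. There are at most $N^s\le2^{ms/4}$ choices of $I$, so the probability that $\alpha(G_\sigma)\ge s$ is at most $2^{p-ms/4}<1$. Thus some signing has $\alpha(G_\sigma)\le 4p/m$, and $G_\sigma$ is a cover graph by Lemma~\ref{lem:sign}.
\end{proof}

It remains to supply a graph with few maximal cliques. For integers $m,T\ge2$ let
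\[ V=\{0,1,\ldots,T-1\}\times\Z_{mT}\times\Z_{m^2T}. \]
We refer to the first coordinate as \emph{time}. For $a\in\{0,1,\ldots,m-1\}$, a \emph{line of slope $a$} is a set of the form
\[ \{(t,\ x+ta,\ y+ta^2):0\le t<T\},\qquad x\in\Z_{mT},\quad y\in\Z_{m^2T}. \]
The lines of any one slope partition $V$. Let $P(m,T)$ be the graph on $V$ in which two vertices are adjacent if they lie on a common line. Orient each edge towards its end with the larger time.

\begin{lemma}\label{lem:parabola}
This orientation of $P(m,T)$ is semi-transitive. The graph $P(m,T)$ is linear, and its maximal cliques are the lines.
\end{lemma}

\begin{proof}
The orientation is acyclic since time increases along arcs. Let $v_0\rightarrow\cdots\rightarrow v_j$, where $j\ge1$, be a directed path whose ends lie on a line of slope $a$. Let its $i$-th arc lie on a line of slope $a_i$ and increase the time by $s_i\ge1$. Put $s=\sum_i s_i$, so that $s<T$. Comparing the other two coordinates of $v_0$ and $v_j$, we get
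\[ \sum_i s_ia_i\equiv sa \pmod{mT},\qquad \sum_i s_ia_i^2\equiv sa^2\pmod{m^2T}. \]
In each congruence both sides are non-negative and smaller than the modulus, so they are equal. Therefore
\[ \sum_i s_i(a_i-a)^2=sa^2-2a\cdot sa+a^2s=0. \]
Hence $a_i=a$ for all $i$, and the whole path lies on one line. This proves semi-transitivity.

The case $j=1$ shows that every edge lies on exactly one line. A clique with at least two vertices, listed by increasing time, is a directed path with adjacent ends, so it is contained in a line. The remaining claims follow.
\end{proof}

The main result is now immediate.

\begin{theorem}\label{thm:main}
For every $n\ge2$ there is a cover graph on $n$ vertices with independence number $O(n^{2/3}\log n)$, and hence with chromatic number $\Omega(n^{1/3}/\log n)$.
\end{theorem}

\begin{proof}
Put $m=\lceil4\log_2(8n)\rceil$ and $T=\lceil n^{1/3}/m\rceil$. We may assume that $n$ is so large that $m<n^{1/3}$. Then $T\ge2$, and the number $N=(mT)^3$ of vertices of $P(m,T)$ satisfies $n\le N\le8n$. In particular, $m\ge4\log_2N$.

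By Lemma~\ref{lem:parabola}, the graph $P(m,T)$ has $p=mN/T$ maximal cliques, and each vertex lies in $m$ of them. Lemma~\ref{lem:main} gives a cover graph on $N$ vertices with independence number at most
\[ 4N/T=4mN^{2/3}\le16\,m\,n^{2/3}. \]
Deleting $N-n$ vertices completes the proof.
\end{proof}

The time coordinate is a proper coloring of $P(m,T)$ with $T$ colors. So, for this graph, the bound $4N/T$ is best possible up to the factor $4$.

\section{Cover Graphs of Large Girth}\label{sec:girth}

The graphs of Theorem~\ref{thm:main} have many $4$-cycles inside each line. We now ask what can be achieved when short cycles are forbidden.

\begin{theorem}\label{thm:girth}
Fix $k\ge6$. For every $n\ge2$ there is a cover graph $G$ on $n$ vertices with girth at least $k$ and
\[
\chi(G)\ \ge\ \frac{n}{\alpha(G)}\ =\
\begin{cases}
\Omega(n^{1/4}/\log^2n) & \text{if } k=6,\\[2pt]
\Omega(n^{1/(k-2)}/\log n) & \text{if } k\ge7.
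\end{cases}
\]
\end{theorem}

We use a continuous relative of $P(m,T)$. For $z=(t,x)\in\R\times\R^3$ put $f(z)=t-|x|$, where $|\cdot|$ is the Euclidean norm. Then
\begin{equation}\label{eq:f}
f(z+z')\ge f(z)+f(z'),\qquad |f(z)-f(z')|\le3\|z-z'\|_\infty .
\end{equation}
The arcs $u\rightarrow v$ with $u\ne v$ and $f(v-u)=0$ form a semi-transitive orientation on $\R^4$, by the equality case of the triangle inequality. Its maximal cliques are the light rays. This time we destroy the cliques by delaying every arc by a constant amount of time. Call a vector $w\in\Z^4$ a \emph{step} if $6<f(w)<12$.

The proof of Theorem~\ref{thm:girth} uses four lemmas. The first one says that the delay removes all bypasses.

\begin{lemma}\label{lem:host}
Let $B\subset\Z^4$ be finite and let $b\ge1$ be an integer. Join $(u,i)$ and $(v,i')$ in $B\times\{1,\ldots,b\}$ if $v-u$ or $u-v$ is a step. The resulting graph is a cover graph.
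\end{lemma}

\begin{proof}
Direct the edge from $(u,i)$ to $(v,i')$ if $v-u$ is a step. A step has positive first coordinate, so the orientation is acyclic. By \eqref{eq:f}, a sum $w$ of two or more steps has $f(w)>12$ and is not a step. Thus no arc has a bypass.
\end{proof}

Next we put weights on the steps. Let $T$ be a large integer. Take the following independent random variables: $S_1$ and $S_2$ uniform in $[0,T]$, $\Theta$ uniform on the unit sphere of $\R^3$, $\varepsilon$ uniform in $\{-1,1\}$, and $W$ uniform in $Q=[0,1)^4$. Put
\[ S=|S_1-S_2|,\qquad Y=(S,S\Theta),\qquad X_0=\varepsilon Y,\qquad X=\varepsilon\,(S+9,S\Theta). \]
So $X_0$ is a random displacement along a light ray, and $X$ is its delayed version. For $w\in\Z^4$ let
\[ \kappa(w)=\Prob\bigl(\lfloor W+X\rfloor=w\bigr)=\E\,\vol\bigl(Q\cap(Q+w-X)\bigr), \]
where the floor is taken in each coordinate.

Since $\vol(Q\cap(Q+z))$ is even in $z$ and $X$ is symmetric, $\kappa(-w)=\kappa(w)$. We always have $\|\lfloor W+X\rfloor-X\|_\infty<1$ and $f(\varepsilon X)=9$. So \eqref{eq:f} gives
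\begin{equation}\label{eq:support}
\kappa(w)>0\quad\Longrightarrow\quad w\text{ or }-w\text{ is a step}.
\end{equation}
In particular, $\kappa(0)=0$. The density of $S$ is $2(1-s/T)/T$ for $0\le s\le T$. Looking only at the first coordinate, we get
\begin{equation}\label{eq:max}
\kappa(w)\le4/T\qquad\text{for all }w.
\end{equation}

Let $\gamma_0(\zeta)=\E\,e^{i\langle\zeta,X_0\rangle}$ and $\gamma(\zeta)=\E\,e^{i\langle\zeta,X\rangle}$ for $\zeta\in\R^4$. The second lemma says that the delay hardly changes the Fourier transform.

\begin{lemma}\label{lem:fourier}
There is an absolute constant $C_0\ge1$ such that for all $\zeta\in\R^4$,
\[ |\gamma_0(\zeta)|\le\frac{C_0}{1+T|\zeta|}\qquad\text{and}\qquad|\gamma(\zeta)-\gamma_0(\zeta)|\le\eta:=\frac{C_0\log T}{T}. \]
\end{lemma}

\begin{proof}
Let $\psi(y)=\E\,e^{iyS}$. Integrating by parts against the density of $S$ gives the first of the bounds
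\begin{equation}\label{eq:psi}
|\psi(y)|\le\min\Bigl(1,\frac4{T|y|}\Bigr),\qquad 0\le\re\psi(y)\le\min\Bigl(1,\frac4{T^2y^2}\Bigr).
\end{equation}
The second holds because $\re\psi(y)=|\E\,e^{iyS_1}|^2$.

Write $\zeta=(\tau,\xi)$ and $r=T|\zeta|$, and let $\phi(\zeta)=\E\,e^{i\langle\zeta,Y\rangle}$. By Archimedes' theorem, $\langle\xi,\Theta\rangle$ is uniform in $[-|\xi|,|\xi|]$. So $\phi(\zeta)$ is the average of $\psi$ over the interval $J=[\tau-|\xi|,\tau+|\xi|]$. We claim that
\begin{equation}\label{eq:phi}
0\le\re\phi(\zeta)=O\Bigl(\frac1{1+r}\Bigr),\qquad|\phi(\zeta)|=O\Bigl(\frac{\log(2+r)}{1+r}\Bigr).
\end{equation}
If $|\xi|\le|\tau|/2$, then $|y|\ge|\zeta|/3$ for all $y\in J$, and \eqref{eq:phi} follows from \eqref{eq:psi}. Otherwise $|\zeta|/3\le|\xi|\le|\zeta|$. The two majorants in \eqref{eq:psi} are even and non-increasing in $|y|$, so their averages over $J$ are at most their averages over $[0,|\xi|]$. Integrating them gives \eqref{eq:phi} again.

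Now $\gamma_0(\zeta)=\re\phi(\zeta)$, which proves the first bound of the lemma. Also $\gamma(\zeta)=\re(e^{9i\tau}\phi(\zeta))$, so
\[ |\gamma(\zeta)-\gamma_0(\zeta)|\le\min(2,9r/T)\,|\phi(\zeta)|. \]
By \eqref{eq:phi}, this is $O(\log T/T)$ both for $r\le T$ and for $r>T$.
\end{proof}

From now on $B=\{0,1,\ldots,T-1\}^4$. The third lemma shows that large sets span much weight. This is where the cliques of the undelayed orientation are used.

\begin{lemma}\label{lem:energy}
Every function $a:B\to[0,\infty)$ satisfies
\[ \sum_{u,v\in B}\kappa(v-u)\,a(u)a(v)\ \ge\ \frac1{54T^4}\Bigl(\sum_{u\in B}a(u)\Bigr)^2-\eta\sum_{u\in B}a(u)^2 . \]
\end{lemma}

\begin{proof}
Let $F:\R^4\to\R$ equal $a(u)$ on $Q+u$ for each $u\in B$, and $0$ elsewhere. Then $\int F=\sum a(u)$ and $\int F^2=\sum a(u)^2$. The left-hand side of the inequality equals $\E\int F(z)F(z+X)\,dz$. By Plancherel's theorem this is $(2\pi)^{-4}\int|\widehat F|^2\gamma$, where $\widehat F(\zeta)=\int F(z)e^{-i\langle\zeta,z\rangle}dz$. The same identity holds for $X_0$ and $\gamma_0$. So Lemma~\ref{lem:fourier} gives
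\[ \E\int F(z)F(z+X)\,dz\ \ge\ \E\int F(z)F(z+X_0)\,dz-\eta\int F^2 . \]

For a unit vector $\theta\in\R^3$ let $F_\theta(z)=\frac1T\int_0^TF(z+s(1,\theta))\,ds$. The vector $X_0$ has the same distribution as $(S_1-S_2)(1,\Theta)$, and therefore
\[ \E\int F(z)F(z+X_0)\,dz=\E\int F_\Theta(z)^2\,dz . \]
Each $F_\theta$ has the same integral as $F$ and vanishes outside $[-T,T]\times[-T,2T]^3$, a box of volume $54T^4$. By the Cauchy--Schwarz inequality, $\int F_\theta^2\ge(\int F)^2/(54T^4)$.
\end{proof}

The last lemma controls short cycles. We write $\kappa^{*j}$ for the $j$-fold convolution of $\kappa$ on $\Z^4$.

\begin{lemma}\label{lem:walks}
For every $j\ge3$ there is a constant $C_j$ such that for all $w\in\Z^4$,
\[ T^j\kappa^{*j}(w)\le C_j\bigl(T^{j-4}+\log^jT\bigr). \]
\end{lemma}

\begin{proof}
We use Esseen's smoothing argument. Let $\Sigma$ be a sum of $j$ independent copies of $X$. Rounding moves each copy by less than $1$ in every coordinate, so $\kappa^{*j}(w)\le\Prob(\|\Sigma-w\|_\infty\le j)$. Consider the product of Fej\'er kernels
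\[ H(z)=2\prod_{\ell=1}^4\Bigl(\frac{\sin(z_\ell/(4j))}{z_\ell/(4j)}\Bigr)^2 . \]
It is non-negative, and it is at least $1$ on $[-j,j]^4$. It can be written as $H(z)=\int_{|\zeta|\le1}h(\zeta)e^{i\langle\zeta,z\rangle}d\zeta$ with a bounded function $h$ that depends only on $j$. Hence, by Lemma~\ref{lem:fourier} and polar coordinates,
\begin{align*}
\kappa^{*j}(w)\le\E\,H(\Sigma-w)&\le\|h\|_\infty\int_{|\zeta|\le1}|\gamma(\zeta)|^j\,d\zeta\\
&=O_j\Bigl(\eta^j+T^{-4}\int_0^T\frac{r^3\,dr}{(1+r)^j}\Bigr).
\end{align*}
The last integral is $O(T)$ for $j=3$, $O(\log T)$ for $j=4$, and $O(1)$ for $j\ge5$. In each case the claimed bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:girth}]
Put
\[ d=8k^2T,\qquad b=\bigl\lceil A\,(T^{k-6}+\log^{k-2}T)\bigr\rceil,\qquad N=bT^4,\qquad s=\lceil108\,\eta N\rceil . \]
By Lemma~\ref{lem:walks}, we can choose the constant $A=A(k)\ge1$ so that
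\begin{equation}\label{eq:delta}
\delta:=\frac1b\sum_{j=3}^{k-2}d^{\,j}\max_w\kappa^{*j}(w)\ \le\ \frac1{2e^2k}.
\end{equation}
Let $T$ be so large that $b\ge32k^2$ and $s\le N\le T^k$.

Form a random graph $R$ on the $N$ vertices $B\times\{1,\ldots,b\}$ by joining $(u,i)$ and $(v,i')$ with probability $d\,\kappa(v-u)/b$, independently for all pairs. These probabilities are at most $1$ by \eqref{eq:max}. By \eqref{eq:support} and Lemma~\ref{lem:host}, $R$ is always a cover graph, and so it has no triangles.

Call a cycle \emph{short} if its length is less than $k$. Choose a maximal family of pairwise edge-disjoint short cycles in $R$ and delete all their edges. The remaining graph $G$ is a cover graph of girth at least $k$. We show that $\alpha(G)<s$ with positive probability.

Fix a set $I$ of $s$ vertices. Let $e(I)$ be the number of edges of $R$ inside $I$, and let $\mu=\E\,e(I)$. Let $a(u)$ be the number of vertices of $I$ with first entry $u$. Then $\sum a(u)=s$ and $\sum a(u)^2\le bs$. By Lemma~\ref{lem:energy},
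\begin{equation}\label{eq:mu}
\mu\ \ge\ \frac{ds}2\Bigl(\frac{s}{54N}-\eta\Bigr)\ \ge\ \frac{ds\eta}2\ \ge\ 4k^2s\log T\ \ge\ 4ks\log N .
\end{equation}
By Chernoff's bound, $\Prob(e(I)\le\mu/2)\le e^{-\mu/8}$.

The expected number of paths with $j$ edges between $(u,i)$ and $(v,i')$ is at most
\[ b^{j-1}(d/b)^j\,\kappa^{*j}(v-u)=d^{\,j}\kappa^{*j}(v-u)/b. \]
A short cycle through a given edge consists of that edge and such a path with $3\le j\le k-2$. So the expected number of short cycles of $R$ having an edge inside $I$ is at most $\delta\mu$. Let $\nu(I)$ be the largest number of pairwise edge-disjoint cycles of this kind, and put $r=\lceil\mu/(2k)\rceil$. Edge-disjoint cycles appear independently, so \eqref{eq:delta} gives
\[ \Prob(\nu(I)\ge r)\le\frac{(\delta\mu)^r}{r!}\le\Bigl(\frac{e\delta\mu}{r}\Bigr)^r\le(2ek\delta)^r\le e^{-\mu/(2k)} . \]

At most $k\nu(I)$ edges inside $I$ were deleted. If $e(I)>\mu/2$ and $\nu(I)<r$, then $k\nu(I)<\mu/2<e(I)$, and $I$ still contains an edge of $G$. Hence, by \eqref{eq:mu}, the set $I$ is independent in $G$ with probability at most $2e^{-\mu/(2k)}\le2N^{-2s}$. There are at most $N^s$ sets $I$, so for some outcome
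\[ \alpha(G)<s=O(N\log T/T). \]

Finally, given a large $n$, take the least $T$ for which $N\ge n$, and delete $N-n$ vertices. Then $N=O(n)$, and the graph obtained has $n/\alpha=\Omega(T/\log T)$. If $k\ge7$, then $N=\Theta(T^{k-2})$ and $T=\Theta(n^{1/(k-2)})$. If $k=6$, then $N=\Theta(T^4\log^4T)$ and $T=\Theta(n^{1/4}/\log n)$.
\end{proof}

For girth at least $5$, the case $k=6$ raises the exponent $1/6$ of \cite{ST} to $1/4$.

\section{Curves and Word-Representable Graphs}\label{sec:cor}

We return to the other two classes from the introduction. Combining (F3) with Theorems~\ref{thm:main} and~\ref{thm:girth} gives the following.

\begin{corollary}
There are families of $n$ curves whose disjointness graph is triangle-free and has chromatic number $\Omega(n^{1/3}/\log n)$. For every fixed $k\ge6$, there are families of $n$ curves whose disjointness graph has girth at least $k$ and chromatic number at least $n^{1/(k-2)-o(1)}$.
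\end{corollary}

Since we bound the independence number, we also obtain Ramsey-type constructions.

\begin{corollary}\label{cor:ramsey}
For every $n\ge2$ there is a family of $n$ curves in which every pairwise intersecting subfamily and every pairwise disjoint subfamily has $O(n^{2/5}\log^{3/5}n)$ members.
\end{corollary}

\begin{proof}
Put $r=\lceil(n/\log n)^{3/5}\rceil$ and $q=\lceil n/r\rceil$. Let $G$ be the cover graph on $r$ vertices from Theorem~\ref{thm:main}. Both $q$ and $\alpha(G)$ are $O(n^{2/5}\log^{3/5}n)$.

By (F3), $G$ is the disjointness graph of a family of curves. Take $q$ translates of this family, so far apart that different translates do not meet, and keep $n$ of the curves. A pairwise intersecting subfamily lies in one translate and has at most $\alpha(G)$ members. A pairwise disjoint subfamily has at most two members in each translate, because $G$ is triangle-free. So it has at most $2q$ members.
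\end{proof}

For word-representable graphs, the same upper bound comes with a simple lower bound.

\begin{corollary}
Every word-representable graph on $n$ vertices has a clique or an independent set of size at least $n^{1/3}$. There are word-representable graphs on $n$ vertices in which all cliques and independent sets have size $O(n^{2/5}\log^{3/5}n)$.
\end{corollary}

\begin{proof}
Comparability graphs are perfect. So by (F2), each neighborhood in a word-representable graph can be colored with $\omega-1$ colors, and the maximum degree satisfies $\Delta\le\alpha(\omega-1)$. Hence $n\le\alpha(\Delta+1)\le\alpha^2\omega$, which proves the first claim.

For the second claim, take $G$ and $q$ as in the previous proof. By (F1), some word represents $G$. Replace each occurrence of each letter $x$ by $x_1x_2\cdots x_q$. In the new word, $x_i$ and $x_j$ alternate whenever $i\ne j$. For $x\ne y$, the letters $x_i$ and $y_j$ alternate exactly when $x$ and $y$ did. The graph represented by this word has independence number $\alpha(G)$ and clique number at most $2q$. It remains to erase all but $n$ of the letters.
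\end{proof}

\section{Conclusions}\label{sec:open}

Both of our constructions begin with a semi-transitive orientation whose cliques are lines in convex position, and then remove the cliques while keeping independent sets small. For girth at least $6$, this brings cover graphs up to the exponent known for arbitrary graphs. For girth $4$ and $5$ a gap remains.

\begin{enumerate}
  \setlength{\itemsep}{1pt}
\item What is the largest chromatic number of a cover graph on $n$ vertices? It lies between $n^{1/3-o(1)}$ and $n^{1/2+o(1)}$. A family of graphs satisfying the hypotheses of Lemma~\ref{lem:main} with $p/m\le N^{1/2+o(1)}$ would refute the conjecture of Suk and Tomon.
\item Does the exponent $1/(k-2)$ of Theorem~\ref{thm:girth} hold for $k=5$? That is, are there cover graphs without $4$-cycles whose chromatic number is $n^{1/3-o(1)}$?
\end{enumerate}

\end{document}
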